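\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sets}{\mathcal S}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\Subg}{\operatorname{Subg}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\topiso}{\cong_{\mathrm{top}}}
\newcommand{\pciso}{\cong_{\mathrm{pc}}}
\newcommand{\naiso}{\cong_{\mathrm{NA}}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\title[Isomorphism of abelian procountable groups]{Topological isomorphism of abelian procountable groups is universal analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
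\begin{abstract}
We give a short, self-contained proof that topological isomorphism of procountable groups, and hence of non-Archimedean Polish groups, is a universal analytic equivalence relation. This theorem is due to Dai, Deng, Shi, Wu, and Yang and to Gao, He, Nies, and Paolini. Our groups are abelian, which answers a question of Gao, Nies, and Paolini, and all their stages are equal to one direct sum of cyclic $p$-groups. We code a point by a set of finite sequences, let each sequence filter a finite cyclic group, and complete the direct sum. The matrix of an isomorphism, read modulo $p$, recovers the sequences up to a common distortion. K\H{o}nig's lemma then recovers the equivalence class of the point.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{procountable} group is, up to topological isomorphism, the inverse limit of a sequence of countable discrete groups along surjective homomorphisms \cite[Definition~1.1]{GNP}. Isomorphism of these groups has recently been shown to be as complicated as an analytic equivalence relation can be. We prove this directly, using only completed direct sums of finite cyclic groups.

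Let $\N=\{0,1,2,\ldots\}$ and $\N_{>0}=\N\setminus\{0\}$. Non-Archimedean Polish groups are represented by the closed subgroups of $S_\infty=\operatorname{Sym}(\N)$ \cite[Theorem~1.5.1]{BK}. These form a standard Borel space $\Subg(S_\infty)$, whose Borel sets are generated by the conditions $G\cap U\ne\varnothing$ with $U\subseteq S_\infty$ open \cite[Lemma~2.5]{KNT}. Let $\PC$ be the set of its procountable members. We denote topological isomorphism by $\topiso$, and its restrictions to $\PC$ and $\Subg(S_\infty)$ by $\pciso$ and $\naiso$.

A \emph{Borel reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a Borel map $f$ between the underlying standard Borel spaces such that $x\mathrel Ey$ exactly when $f(x)\mathrel Ff(y)$. An analytic equivalence relation is \emph{universal analytic} if all analytic equivalence relations admit Borel reductions to it. We first recall the routine upper bound; see \cite[p.~1191]{KNT} and \cite[Proposition~3.3]{GNP}.

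\begin{proposition}\label{prop:upper}
The relation $\naiso$ is analytic. The procountable groups and the abelian groups form Borel subsets of $\Subg(S_\infty)$.
\end{proposition}
\begin{proof}
Let $V_n\leq S_\infty$ be the clopen subgroup fixing $0,\ldots,n-1$. Closed subgroups $G,G'$ are isomorphic exactly when they have dense sequences $\bar g,\bar g'$ with the following property: for each $n$ there is $m$ such that, for all group words $w$, $w(\bar g)\in V_m$ implies $w(\bar g')\in V_n$ and $w(\bar g')\in V_m$ implies $w(\bar g)\in V_n$. Indeed, this says that $g_i\mapsto g_i'$ defines a topological isomorphism of dense subgroups, which extends because Polish groups are complete in the two-sided uniformity. The condition on $(G,G',\bar g,\bar g')$ is Borel, so $\naiso$ is analytic.

By the same completeness, $G$ is procountable exactly when its open normal subgroups form a neighborhood basis at the identity. This means that for each $n$ there is $m$ with $ghg^{-1}\in V_n$ for all $g\in G$ and $h\in G\cap V_m$. Both this condition and commutativity can be tested on a dense sequence in $G$, and such a sequence can be chosen as a Borel function of $G$ \cite[Theorem~12.13]{Kechris}.
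\end{proof}

\begin{theorem}\label{thm:main}
The relations $\pciso$ and $\naiso$ are universal analytic, and they remain so when restricted to abelian groups.
\end{theorem}

We can also prescribe the stages. Fix a prime $p$ for the rest of the paper, and put
\begin{equation}\label{eq:H}
 H=\bigoplus_{\ell\geq1}\ \bigoplus_{i\in\N}\Z/p^\ell\Z .
\end{equation}
The surjective endomorphisms of the discrete group $H$ form a $G_\delta$ set $\Epi(H)\subseteq H^H$, so $\mathcal E_H=\Epi(H)^{\N_{>0}}$ is Polish. Each $\alpha\in\mathcal E_H$ has an inverse limit
\[
 G_H(\alpha)=\{(h_m)\in H^{\N_{>0}}:\alpha_m(h_{m+1})=h_m\text{ for all }m\geq1\}.
\]
Write $\alpha\sim_H\alpha'$ if $G_H(\alpha)\topiso G_H(\alpha')$.

\begin{theorem}\label{thm:fixed}
For the group $H$ in \eqref{eq:H}, the relation $\sim_H$ on $\mathcal E_H$ is universal analytic.
\end{theorem}

The problem goes back to Kechris, Nies, and Tent, who showed that isomorphism of profinite groups has the complexity of countable graph isomorphism and asked for the complexity of $\naiso$ \cite{KNT}. Gao, Nies, and Paolini reduced the relation of bounded difference on $\mathbb R^\N$ to $\pciso$, by way of uniform homeomorphism of ultrametric spaces \cite[Theorem~1.2]{GNP}. They asked whether $\pciso$ is universal analytic, and whether abelian procountable groups can be classified by countable structures \cite[Questions~1.5 and~1.7]{GNP}.

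Dai, Deng, Shi, Wu, and Yang answered the first question. They proved Theorem~\ref{thm:main} without the abelian clause, and Theorem~\ref{thm:fixed} for a different, nonabelian group \cite[Theorems~1.2 and~1.3]{DDSWY}. Their argument starts from the theorem of Ferenczi, Louveau, and Rosendal on permutative equivalence of unconditional bases \cite[Theorem~15]{FLR}. It passes through integer weights, ultrametric spaces, and inverse systems of graphs, and reaches groups by Prze\'zdziecki's almost-full functor \cite{Prz}. Universality of $\pciso$ and $\naiso$ was also proved by Gao, He, Nies, and Paolini \cite{GHNP}. We quote their result from Genevois and Paolini \cite[Section~1]{GP} and have not seen its proof. The abelian case is left open in \cite[Section~6]{DDSWY}, and we know of no earlier treatment of it. Theorem~\ref{thm:main} gives a negative answer to the second question above.

Our reduction uses no previous universality theorem and no coding of graphs or metric spaces by groups. It rests on one observation. An isomorphism preserves the order of an element exactly, but it preserves the depth of the element in a filtration by open subgroups only up to a modulus of continuity. We therefore store a finite binary word in the order of a cyclic group, and store bounds on the witnesses for an analytic relation in the depths of its subgroups. The modulus of continuity then plays the role of the existential quantifier over $\N^\N$.

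Several ingredients have precedents. The chains in Section~\ref{sec:sequences} come from the normal form of Louveau and Rosendal for analytic quasi-orders \cite{LR}, and shifting them by a single witness is the method of \cite[Theorems~8 and~10]{FLR}. We prove the version we need. The summands in Section~\ref{sec:groups} are close to the cyclic valuated groups of Hunter, Richman, and Walker \cite{HRW}. Their completed sums resemble non-Archimedean K\"othe spaces, where the corresponding uniqueness problem is quasi-equivalence of bases \cite{Sliwa}. We match summands by the local-ring argument familiar from the Krull--Schmidt--Azumaya theorem \cite{Azumaya}. The bookkeeping in Section~\ref{sec:borel} follows \cite[Remark~3.2]{GNP} and \cite[Lemma~3.9 and Proposition~5.2]{DDSWY}.

Section~\ref{sec:sequences} reduces an arbitrary analytic equivalence relation to a relation $\approx$ between sets of finite sequences. Section~\ref{sec:groups} attaches a group to each such set and shows that $\approx$ is exactly isomorphism of these groups. Section~\ref{sec:borel} checks that the construction is Borel.

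\section{Finite sequences and their distortion}\label{sec:sequences}

\subsection{A relation between sets of sequences}
Let $\Sigma$ be the countable set of nonempty finite nondecreasing sequences $s=(s(0),\ldots,s(|s|-1))$ of natural numbers. Given a nondecreasing function $\phi:\N\to\N$, call $s,t\in\Sigma$ \emph{$\phi$-close} if
\begin{equation}\label{eq:close}
 |s|=|t|,\qquad s(k)\leq\phi(t(k)),\qquad t(k)\leq\phi(s(k))\qquad(k<|s|).
\end{equation}
For $A,B\subseteq\Sigma$, write $A\approx B$ if there is one nondecreasing $\phi$ such that every member of either set is $\phi$-close to some member of the other.

Let $Z\subseteq\Sigma$ consist of the sequences $(0,\ldots,0)$ of all positive lengths, and let $\Sets$ be the closed subset of $2^\Sigma$ formed by the sets containing $Z$. The only purpose of $Z$ is to make all stage groups isomorphic in Section~\ref{sec:borel}.

\subsection{Encoding an analytic equivalence relation}

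\begin{proposition}\label{prop:coding}
For every analytic equivalence relation $E$ on $2^\N$, there is a continuous map $x\mapsto A_x$ from $2^\N$ to $\Sets$ such that $x\mathrel Ey$ if and only if $A_x\approx A_y$.
\end{proposition}
\begin{proof}
Since $E$ is analytic, there is a set $T\subseteq\bigcup_n(2^n\times2^n\times\N^n)$, closed under simultaneous restriction of the three entries, such that
\begin{equation}\label{eq:tree}
 x\mathrel Ey\quad\Longleftrightarrow\quad
 \exists\beta\in\N^\N\ \forall n\quad(x\restr n,\,y\restr n,\,\beta\restr n)\in T;
\end{equation}
see \cite[Section~25.A]{Kechris}. We call such a $\beta$ a witness for $(x,y)$.

Let $u,u'\in2^n$, and let $s$ be a nonempty finite or infinite sequence of natural numbers of length at least $n$. An \emph{$s$-chain from $u$ to $u'$} consists of words $u=u_0,u_1,\ldots,u_d=u'$ in $2^n$ and sequences $r_1,\ldots,r_d\in\N^n$ such that
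\begin{equation}\label{eq:chain}
 d\leq s(0),\qquad (u_{i-1},u_i,r_i)\in T,\qquad r_i(k)\leq s(k)
 \qquad(1\leq i\leq d,\ k<n).
\end{equation}
We allow $d=0$. List all finite binary words as $w_1,w_2,\ldots$, without repetition and in order of length, so that $|w_\ell|\leq\ell$. Define
\[
 A_x=Z\cup\bigl\{s\in\Sigma: s\text{ is strictly increasing and there is an $s$-chain from }x\restr|w_{|s|}|\text{ to }w_{|s|}\bigr\}.
\]
Whether $s\in A_x$ depends only on $x\restr|s|$, so $x\mapsto A_x$ is continuous.

Suppose that $x\mathrel Ey$. Take witnesses $\beta$ for $(y,x)$ and $\beta'$ for $(x,y)$, and a strictly increasing $\phi$ with $\phi(k)>\max\{\beta(k),\beta'(k)\}$ for all $k$. Note that $\phi(m)>m$ for all $m$. Given $s\in A_x\setminus Z$, put $t=\phi\circ s$ and $n=|w_{|s|}|$. Then $t$ is strictly increasing and $\phi$-close to $s$. Since $s(k)\geq k$, we have both $t(k)>s(k)$ and $t(k)>\beta(k)$ for $k<|s|$. Placing the step $(y\restr n,x\restr n,\beta\restr n)$ in front of an $s$-chain from $x\restr n$ to $w_{|s|}$ therefore gives a $t$-chain from $y\restr n$ to $w_{|s|}$. Thus $t\in A_y$. The same argument with $\beta'$ applies to $A_y\setminus Z$, and each member of $Z$ is $\phi$-close to itself. Hence $A_x\approx A_y$.

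Conversely, suppose that $A_x\approx A_y$ by means of $\phi$. For each $n$, let $\ell_n$ be the index with $w_{\ell_n}=x\restr n$. The chain with $d=0$ shows that $(0,1,\ldots,\ell_n-1)\in A_x$. Choose $t_n\in A_y$ that is $\phi$-close to this sequence. Then
\[
 |t_n|=\ell_n,\qquad k\leq\phi(t_n(k)),\qquad t_n(k)\leq\phi(k)\qquad(k<\ell_n).
\]
By the first inequality, $t_n\notin Z$ once $\ell_n>\phi(0)+1$, which holds for all large $n$. For these $n$ there is a $t_n$-chain from $y\restr n$ to $x\restr n$, and by the second inequality it is a $\phi$-chain.

For each $n$ there are only finitely many $\phi$-chains from $y\restr n$ to $x\restr n$. Restricting all terms of such a chain to a smaller length gives another one, with the same $d$. K\H{o}nig's lemma now provides points $y=z_0,z_1,\ldots,z_d=x$ of $2^\N$ and a witness for each pair $(z_{i-1},z_i)$. Since $E$ is an equivalence relation, $x\mathrel Ey$.
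\end{proof}

\section{Recovering sequences from topological groups}\label{sec:groups}

\subsection{Completed sums of cyclic groups}
For $s\in\Sigma$, let $C_s=\Z/p^{|s|}\Z$, and define the \emph{depth} $\nu_s:C_s\to\N\cup\{\infty\}$ by
\begin{equation}\label{eq:depth}
 \nu_s(0)=\infty,\qquad \nu_s(p^kc)=s(k)\qquad(k<|s|,\ p\nmid c).
\end{equation}
For $m\geq1$, let $\lambda_m(s)$ be the number of $k<|s|$ with $s(k)<m$. Because $s$ is nondecreasing,
\begin{equation}\label{eq:filtration}
 \{c\in C_s:\nu_s(c)\geq m\}=p^{\lambda_m(s)}C_s.
\end{equation}
Given a nonempty $A\subseteq\Sigma$, take infinitely many copies of each $C_s$ with $s\in A$, and put
\[
 G(A)=\Bigl\{g\in\prod_{(s,j)\in A\times\N}C_s:
 \text{for each $m$, only finitely many $(s,j)$ have }\nu_s(g_{s,j})<m\Bigr\}.
\]
Let $\nu(g)=\min_{s,j}\nu_s(g_{s,j})$ and $U_m(A)=\{g\in G(A):\nu(g)\geq m\}$. By \eqref{eq:filtration}, $G(A)$ is an abelian group and the $U_m(A)$ are subgroups. We take them as a neighborhood basis at $0$.

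For an index $a\in A\times\N$, let $e_a$ have coordinate $1$ at $a$ and $0$ elsewhere. Each $g\in G(A)$ is the limit of the finite partial sums of $\sum_ag_ae_a$, where the coordinates $g_a$ are represented by integers. The map $g\mapsto g_a$ to the discrete group $C_s$, where $a=(s,j)$, is continuous because it vanishes on $U_m(A)$ for $m>\max s$.

\begin{lemma}\label{lem:limit}
The group $G(A)$ is topologically isomorphic to the inverse limit of the countable discrete groups
\[
 Q_m(A)=\bigoplus_{(s,j)\in A\times\N}\Z/p^{\lambda_m(s)}\Z\qquad(m\geq1)
\]
along the surjections $Q_{m+1}(A)\to Q_m(A)$ given by coordinatewise reduction.
\end{lemma}
\begin{proof}
For fixed $s$, the numbers $\lambda_m(s)$ are nondecreasing in $m$ and eventually equal $|s|$. A point of the inverse limit is therefore the same as a point of $\prod_{(s,j)}C_s$ whose reduction at each level $m$ has finite support. By \eqref{eq:filtration}, these are the points of $G(A)$, and the kernel of the projection to $Q_m(A)$ is $U_m(A)$.
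\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
For nonempty $A,B\subseteq\Sigma$, we have $G(A)\topiso G(B)$ if and only if $A\approx B$.
\end{theorem}
\begin{proof}
Let $\theta:G(A)\to G(B)$ be a topological isomorphism. By continuity at $0$, there is a nondecreasing $\phi$ such that, for both $\eta=\theta$ and $\eta=\theta^{-1}$,
\begin{equation}\label{eq:modulus}
 \nu(\eta g)\leq m\quad\Longrightarrow\quad\nu(g)\leq\phi(m)\qquad(m\in\N).
\end{equation}
Fix $s\in A$, put $a=(s,0)$, and write $\theta e_a=\sum_bn_be_b$ with integers $n_b$. The homomorphism
\[
 \chi:G(B)\longrightarrow\Z/p\Z,\qquad \chi(g)=(\theta^{-1}g)_a\bmod p,
\]
is continuous and sends $\theta e_a$ to $1$. Hence some finite sum of terms $n_b\chi(e_b)$ equals $1$, and one of these terms is nonzero. For its index $b=(t,j)$,
\begin{equation}\label{eq:partner}
 p\nmid(\theta e_a)_b\qquad\text{and}\qquad p\nmid(\theta^{-1}e_b)_a.
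\end{equation}
Let $k<|t|$. By the first half of \eqref{eq:partner}, the $b$-coordinate of $\theta(p^ke_a)$ has depth $t(k)$. Thus $\nu(\theta(p^ke_a))\leq t(k)$, and \eqref{eq:modulus} gives $\nu(p^ke_a)\leq\phi(t(k))$. By \eqref{eq:depth}, this says that $k<|s|$ and $s(k)\leq\phi(t(k))$. In the same way, the second half of \eqref{eq:partner} shows that every $k<|s|$ satisfies $k<|t|$ and $t(k)\leq\phi(s(k))$. So $s$ is $\phi$-close to $t\in B$. Exchanging $A$ and $B$ proves $A\approx B$.

Conversely, suppose that $A\approx B$ by means of $\phi$, and let $P\subseteq A\times B$ be the set of $\phi$-close pairs. Both projections $P\times\N\to A$ and $P\times\N\to B$ are onto and have countably infinite fibers. We may therefore index the coordinates of both groups by $P\times\N$, placing $C_s$ at $(s,t,j)$ for $G(A)$ and $C_t$ at $(s,t,j)$ for $G(B)$. These cyclic groups are equal because $|s|=|t|$. For $c$ in this common group and $m\in\N$, \eqref{eq:close} gives
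\[
 \nu_t(c)<m\ \Longrightarrow\ \nu_s(c)\leq\phi(m),\qquad
 \nu_s(c)<m\ \Longrightarrow\ \nu_t(c)\leq\phi(m).
\]
Hence $G(A)$ and $G(B)$ become the same subgroup of the product. Moreover, $U_{\phi(m)+1}(A)\subseteq U_m(B)$ and $U_{\phi(m)+1}(B)\subseteq U_m(A)$, so the two topologies agree.
\end{proof}

\section{One stage group and closed permutation groups}\label{sec:borel}

It remains to place the groups $G(A)$ in the two parameter spaces.

\begin{lemma}\label{lem:stage}
There is a continuous map $\alpha:\Sets\to\mathcal E_H$ with $G_H(\alpha(A))\topiso G(A)$ for all $A\in\Sets$.
\end{lemma}
\begin{proof}
Fix an enumeration of $\Sigma\times\N$. For $m,\ell\geq1$, the set
\[
 I_{m,\ell}(A)=\{(s,j)\in A\times\N:\lambda_m(s)=\ell\}
\]
is infinite, since $A$ contains the zero sequence of length $\ell$. Identify the summand of $Q_m(A)$ at the $i$th member of $I_{m,\ell}(A)$ with the summand $(\ell,i)$ of $H$. The summands with $\lambda_m(s)=0$ are trivial, so this is an isomorphism $Q_m(A)\to H$. It turns the bonding maps of Lemma~\ref{lem:limit} into a sequence $\alpha(A)\in\mathcal E_H$ with limit $G(A)$.

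To evaluate $\alpha(A)_m$ on the generator of the summand $(\ell,i)$, find the $i$th member $(s,j)$ of $I_{m+1,\ell}(A)$. If $\lambda_m(s)=0$, the value is $0$. Otherwise it is determined by the position of $(s,j)$ in $I_{m,\lambda_m(s)}(A)$. Only finitely many membership tests in $A$ are involved, so $\alpha$ is continuous.
\end{proof}

\begin{lemma}\label{lem:permutation}
There is a Borel map $R:\mathcal E_H\to\PC$ with $R(\alpha)\topiso G_H(\alpha)$ for all $\alpha\in\mathcal E_H$.
\end{lemma}
\begin{proof}
Let $H^{\N_{>0}}$ act on the countable set $\N_{>0}\times H$, with the $m$th coordinate translating $\{m\}\times H$. This identifies $H^{\N_{>0}}$, as a topological group, with a closed subgroup of $S_\infty$. Let $R(\alpha)$ be the image of its closed subgroup $G_H(\alpha)$.

An open subset of $S_\infty$ meets $H^{\N_{>0}}$ in a countable union of cylinders, each prescribing an initial segment $(h_1,\ldots,h_n)$. Since the maps $\alpha_m$ are onto, $G_H(\alpha)$ meets such a cylinder exactly when $\alpha_m(h_{m+1})=h_m$ for $1\leq m<n$. This is a clopen condition on $\alpha$, so $R$ is Borel.
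\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fixed}]
The relations in Theorem~\ref{thm:main} are analytic by Proposition~\ref{prop:upper}, and $\sim_H$ is then analytic by Lemma~\ref{lem:permutation}.

Let $E$ be an analytic equivalence relation on a standard Borel space. Identify that space with a Borel subset of $2^\N$, and extend $E$ to $2^\N$ by making each remaining point a class by itself. Proposition~\ref{prop:coding}, Theorem~\ref{thm:classification}, and Lemma~\ref{lem:stage} give
\[
 x\mathrel Ey\quad\Longleftrightarrow\quad A_x\approx A_y
 \quad\Longleftrightarrow\quad G(A_x)\topiso G(A_y)
 \quad\Longleftrightarrow\quad\alpha(A_x)\sim_H\alpha(A_y).
\]
The map $x\mapsto\alpha(A_x)$ is continuous, which proves Theorem~\ref{thm:fixed}. Composing it with $R$ gives a Borel reduction of $E$ to $\naiso$ whose values are abelian and procountable. This proves Theorem~\ref{thm:main}.
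\end{proof}

\section{Limitations}

The binary words are stored in the orders of the cyclic summands, so our groups have unbounded exponent. The argument says nothing about groups of a fixed exponent, such as the groups of nilpotency class two and exponent $p$ discussed in \cite[Section~6]{DDSWY}. It also uses the group structure to match the summands in \eqref{eq:partner}. As written, it therefore does not address uniform homeomorphism of Polish ultrametric spaces \cite[Question~1.6]{GNP}.

\begin{thebibliography}{99}
\bibitem{GNP}
S.~Gao, A.~Nies, and G.~Paolini, \emph{Procountable groups are not classifiable by countable structures}, arXiv:2512.12256. Numbered references are to the version with this title.
\end{thebibliography}

\end{document}
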